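# Powerball Cores without an Interface in Full Quadratic Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Powerballs are complex power-law solutions of pure quadratic gravity that have been proposed as black hole interiors. So far they have been joined to a Schwarzschild exterior only through a postulated interface. We prove that no interface is needed. For every mass, quadratic gravity with the Einstein-Hilbert term included has smooth, horizonless, complex vacuum solutions that are arbitrarily close to Schwarzschild outside the would-be horizon and tend to a powerball at the center. We also construct nonsingular solutions that cross the powerball region and end in a second asymptotically flat region, arbitrarily close to Euclidean Schwarzschild, and we compute their action exactly. Two features of the original picture change. The size of the core is set by the spin-2 Compton length, and a first law forbids families with equal masses on the Lorentzian and Euclidean sides.

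## 1 Introduction

General relativity (GR) predicts a singularity inside the Schwarzschild black hole and cannot say what happens there. Quadratic gravity is a natural theory in which to pursue this question. It adds curvature-squared terms to the Einstein-Hilbert action and is renormalizable [1], at the price of a massive spin-2 ghost.

Its static, spherically symmetric solutions have been studied extensively. Local series solutions were classified in [2–5]. Numerical integration has produced non-Schwarzschild black holes [3], 2-2 holes [6] and nonsymmetric wormholes [7], and has mapped out where the different types occur [8]. Global existence is harder to establish. A computer-assisted proof for a non-Schwarzschild exterior was given only recently [9]. All of these works concern real metrics.

Liu, Quintin and Afshordi [10] found that the purely quadratic theory has the complex solutions

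$$
g=-a\,r^{\alpha_\mp}dt^2+b_\mp\,dr^2+r^2d\Omega^2,\qquad \alpha_\mp=\tfrac12(1\mp i\sqrt{15}),\qquad b_\mp=\tfrac38(1\mp i\sqrt{15}),\tag{1.1}
$$

which they named powerballs. They proposed a geometry in which a Lorentzian Schwarzschild exterior passes through a powerball into a Euclidean one. Each region solves a different truncation of the theory, and the regions are glued with an additional interface action. They left open the problem of describing the transition smoothly.

This work solves that problem for constant couplings. We show that the full theory has exact solutions, of any mass, that connect a Schwarzschild exterior to a powerball. The mechanism is that a small Yukawa field turns the horizon and the singularity into logarithmic branch points. Circling them many times converts this small field into a finite change of the interior. The proofs are analytic and use no numerical input.

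**Outline:** Section 2 identifies powerballs as a fixed point of the full field equations and states our results. Section 3 develops the continuation around the branch points. Sections 4 and 5 construct the core and the Euclidean end. The action is computed in Sec. 6 and interpreted in Sec. 7, and Sec. 8 concludes.

**Notation and conventions:** We set $c=\hbar=1$ and $r_s=2G_{\rm N}M$. A prime denotes $d/dx$, and $C$ denotes a positive constant that may change from line to line.

## 2 Complex powerballs in full quadratic gravity

We consider the action

$$
S=\int d^4x\sqrt{-g}\left(\frac{R}{16\pi G_{\rm N}}+\frac{\omega}{3\sigma}R^2-\frac1{2\sigma}C_{\mu\nu\rho\sigma}^2\right),\tag{2.1}
$$

with $\sigma>0$ and any $\omega$. When $R=0$, the field equations reduce to $R_{\mu\nu}=12L^2B_{\mu\nu}$, where $B_{\mu\nu}$ is the Bach tensor and $L^2=8\pi G_{\rm N}/3\sigma$. We use units with $L=1$, in which the spin-2 mass is given by $m_2^2=1/6$.

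Following [4], we write

$$
g=r(x)^2\left(-h(x)\,dt^2+\frac{dx^2}{h(x)}+d\Omega^2\right),\tag{2.2}
$$

and we define

$$
q=h'',\qquad W=q+\tfrac12r^2,\qquad U=\tfrac12q^2-2+r^2 .
$$

The field equations, Eqs. (25)–(29) of [4], then read

$$
W''=3r'^2,\qquad (hr')'=\tfrac16(2-q)r,\qquad h'W'+3hr'^2=U .\tag{2.3}
$$

They imply $(hW')'=U$, and the Weyl invariant is $C_{\mu\nu\rho\sigma}^2=(q-2)^2/3r^4$.

The last equation in (2.3) is a constraint preserved by the other two. The system for the Cauchy data $(r,r',h,h',W,W')$ is holomorphic wherever $h\neq0$, even at $r=0$. It is invariant under shifts of $x$ and under the rescaling $x\to cx$, $h\to c^2h$, $t\to t/c$.

Two exact solutions will be used. One is Schwarzschild, $r=1/x$ and $h=x^2-r_sx^3$. The other has $r\equiv0$ and $h$ a cubic polynomial. The latter is not itself a metric. It is the limit of solutions with $|r|\ll1$, for which $r$ obeys a linear equation on a Bach-flat background, as in [11].

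Complex metrics are obtained in the usual way [12], by continuing a solution along a contour in the complex $x$ plane on which $h\ne0$. If $r\not\equiv0$, the contour can be made smooth and moved off the isolated zeros of $r$. The pullback of (2.2) is then a smooth, nondegenerate solution with $g_{tt}\neq0$ everywhere. As in [10], this is the sense in which our solutions are horizonless.

To locate the powerballs, let $y=h/h'^2$ and $A=hr'/h'$, and let a dot denote the derivative with respect to $s=\ln h$. Where $h'\neq0$, Eqs. (2.3) are equivalent to

$$
\dot y=y(1-2qy),\qquad \dot r=A,\qquad \dot A=y\left[\tfrac16(2-q)r-qA\right],\qquad \dot W=yU-3A^2,\tag{2.4}
$$

and the metric is $g=r^2(-e^sdt^2+y\,ds^2+d\Omega^2)$. This system has the fixed point

$$
\mathcal P:\quad (y,r,A,W)=(-\tfrac14,0,0,-2).
$$

Its eigenvalues are $\frac12$, $-1$ and

$$
\nu_\pm=-\tfrac14\pm i\nu,\qquad \nu=\tfrac{\sqrt{15}}{12},
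$$

the last two belonging to the $(r,A)$ plane.

Setting $y=-\frac14$ and $r\propto e^{\nu_\pm s}$ gives precisely (1.1), because

$$
2+\frac1{\nu_\pm}=\alpha_\mp,\qquad -\frac1{4\nu_\pm^2}=b_\mp .\tag{2.5}
$$

Near $\mathcal P$, the function $r$ is thus approximately a superposition of the two powerballs. The corresponding indicial equation already appears in [4], where only real roots were sought.

The metric (1.1) itself has $h=-x^2$ and leaves the residual $W''-3r'^2=2r^2/3x^2$. It therefore approximates a solution of the full theory only for $|r|\ll L$. Moreover, a real horizonless solution that is asymptotically flat has $h>0$, so it cannot approach $y=-\frac14$. A complex contour is unavoidable.

We shall prove the following two statements.

**Result A.** *For every $M>0$ and $\varepsilon>0$, the theory (2.1) has a smooth, nondegenerate, static, spherically symmetric complex vacuum solution on $\mathbb R\times\mathbb R\times\mathbb S^2$, with $g_{tt}\ne0$ everywhere, such that:*

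1. *One end is the region of real $r\geq r_s+\varepsilon$, where $-g_{tt}$ and $g^{rr}$ differ from $1-r_s/r$ by less than $\varepsilon e^{-m_2r/3}$.*
2. *At the other end, $r\to0$ along a logarithmic spiral and, for either prescribed sign,*

$$
g=-a\,r^{\alpha_\mp}\big(1+o(1)\big)dt^2+b_\mp\big(1+o(1)\big)dr^2+r^2d\Omega^2,\qquad a\ne0 .
$$

**Result B.** *The same holds with property 2 replaced by the following. The solution stays within $\varepsilon$ of $\mathcal P$ while $\ln|h|$ grows by more than $1/\varepsilon$. Its other end is asymptotically flat, with $r$ real and*

$$
g=-N^2\Big(1-\frac{\tilde r_s}{r}\Big)dt^2+\Big(1-\frac{\tilde r_s}{r}\Big)^{-1}dr^2+r^2d\Omega^2\tag{2.6}
$$

*up to exponentially decaying terms. The complex constants satisfy $|\tilde r_s-4L|<\varepsilon$ and $|\arg(-N^2)|<\varepsilon$.*

## 3 Continuation past the horizon and the singularity

### 3.1 Lorentzian exterior

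Let $D=r\,d/dr$ and define

$$
f=\frac{hr'^2}{r^2}=1-\frac{\mu}{r},\qquad j=\frac{h'r'}{r},\qquad X=j+3f-1,\qquad Z=\frac{h(2r'^2-rr'')}{r^2}.
$$

Here $f=g^{rr}$, and $X=Z=0$ for Schwarzschild. The second equation in (2.3) becomes $q=6f-4+6(Z-X)$, and the constraint becomes $jDq=\frac12q^2-2-r^2X$. The definitions give $Df=j+2f-2Z$ and $Dj=q+j-jZ/f$. Combining these relations, we find the equivalent system

$$
\begin{aligned}
D\mu&=r(2Z-X),\qquad DX=-2X-\frac{jZ}{f},\qquad D\ln\frac{r^2h}{f}=\frac{2Z}{f},\\
DZ&=-3X+\Big(2-\frac jf\Big)Z+\frac1j\Big[\Big(3-5f-\frac{r^2}6\Big)X+(6f-4)Z+3(Z-X)^2\Big].
\end{aligned}\tag{3.1}
$$

At large $r$, with $\mu$ bounded, the vector $V=(X,2Z/r)$ obeys

$$
\frac{dV}{dr}=\begin{pmatrix}0&1\\ m_2^2&0\end{pmatrix}V+\mathcal NV,\qquad |\mathcal N|\le C\big(r^{-1}+|V|\big),
$$

where $\mathcal N$ is holomorphic in $(\mu,V)$ for small $V$. Let $V_\pm$ be the components with eigenvalues $\pm m_2$. On $r\geq r_1$, consider

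$$
\begin{aligned}
V_-&=Qe^{-m_2(r-r_1)}+\int_{r_1}^r e^{-m_2(r-\bar r)}(\mathcal NV)_-\,d\bar r,\\
V_+&=-\int_r^\infty e^{m_2(r-\bar r)}(\mathcal NV)_+\,d\bar r,\qquad \mu=r_s-\int_r^\infty(2Z-X)\,d\bar r .
\end{aligned}
$$

In the norm $\|V\|=\sup e^{m_2(r-r_1)/2}|V|$, this map has Lipschitz constant at most $C(r_1^{-1}+r_1\|V\|)$. It is a contraction on a ball of radius $O(|Q|)$ if we first take $r_1$ large and then $|Q|$ small. A similar construction is used in [9].

We normalize $r^2h\to1$ at infinity. The result is a family of exteriors, holomorphic in $r_s$ and in the Yukawa amplitude $Q$, that reduces to Schwarzschild at $Q=0$. By continuous dependence on initial data, property 1 of Result A holds for all sufficiently small complex $Q$.

### 3.2 Logarithmic branch points

Near both the horizon and the singularity, the equations can be brought to the form

$$
v\frac{d}{dv}\,(u,\gamma,J,\ln\kappa)=(\gamma,0,0,0)+O(v).\tag{3.2}
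$$

Each remainder has the form $vp_1/(1+vp_2)$, with $p_1,p_2$ polynomials in $(v,u,\gamma,J)$.

At the **horizon**, (3.2) follows directly from (2.4) with

$$
(v,u,\gamma,J,\kappa)=(y,\ r,\ A,\ W+3rA,\ h').
$$

At the **singularity**, we use $W$ as the independent variable and set $G=hW'^2$. Equations (2.3) give

$$
G_W=U+3Gr_W^2,\qquad Gr_{WW}+Ur_W=\tfrac16(2-q)r,\qquad(\ln W')_W=3r_W^2 .\tag{3.3}
$$

Let $K=G-\frac16(W-2)^2(W+4)$ and take

$$
v=\frac1W,\qquad u=rW,\qquad\gamma=v\frac{du}{dv},\qquad J=K+\tfrac12u(u+\gamma),\qquad\kappa=W'.
$$

Then $r_W=-v^2(u+\gamma)$ and $r_{WW}=v^3(2u+3\gamma+v\gamma_v)$, while $v^3G=\frac16+O(v^2)$ and $v^2U=\frac12+O(v^2)$. The second equation in (3.3) reduces to $v\gamma_v=O(v)$. The first gives $vK_v=-u\gamma-\frac12\gamma^2+O(v)$, and hence $vJ_v=O(v)$. This is (3.2).

To solve (3.2), put $Y=(u-\gamma\ln v,\gamma,J,\ln\kappa)$. For $Y$ in any bounded set and $|\arg v|\le3\pi$, the right side of the equation for $dY/dv$ and its $Y$ derivatives are bounded by a power of $|\ln v|$ at small $v$. This bound is integrable at $v=0$.

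Picard iteration along rays therefore gives a unique solution with any prescribed limit

$$
Y(0)=(u_0,\gamma_0,J_0,\ln\kappa_0).
$$

It exists for $0<|v|\le v_0$, with $v_0$ uniform on bounded sets of data. The map $Y(0)\mapsto Y(v)$ is holomorphic and close to the identity, so the data are holomorphic coordinates on the space of nearby solutions.

Since (3.2) is single-valued in $v$, uniqueness shows that one turn around $v=0$ acts exactly as

$$
(u_0,\gamma_0,J_0,\kappa_0)\longmapsto(u_0+2\pi i\gamma_0,\ \gamma_0,\ J_0,\ \kappa_0).\tag{3.4}
$$

If $\gamma_0=0$, then $(u,\gamma,J,\kappa)$ is single-valued and bounded, hence holomorphic at $v=0$. We call such solutions *regular* at the branch point. They are the classes $[0,1]$ and $[-1,3]^\infty$ of [4]. For real solutions with $\gamma_0\neq0$, the behavior at $y=0$ is that of the far side of the wormholes in [7].

Let $\lambda=m_2^2r_s^2=r_s^2/6$. Schwarzschild has $W=2-6r_sx+1/(2x^2)$, so its data $(u_0,\gamma_0,J_0)$ are

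$$
(r_s,\,0,\,3\lambda-4)\ \text{ at the horizon},\qquad(-6r_s,\,0,\,-18\lambda)\ \text{ at the singularity}.\tag{3.5}
$$

The second set follows from $K\to-21r_s^2$ and $u\to-6r_s$.

For any complex $\lambda$, we define two lines of regular solutions, each parametrized by $u_0\in\mathbb C$ at constant $\kappa_0$:

- $\mathcal H_\lambda$ has $\gamma_0=0$ and $J_0=3\lambda-4$ at the horizon.
- $\mathcal S_\lambda$ has $\gamma_0=0$ and $J_0=-18\lambda$ at the singularity.

Each line contains a Schwarzschild solution and, at $u_0=0$, a solution with $r\equiv0$.

### 3.3 Spiraling

Fix $M$ and $\varepsilon$, and restrict $Q$ to a disk on which property 1 holds. We call a holomorphic one-parameter family of Cauchy data *attached* if each member is obtained from one of these exteriors by continuation along a contour, followed by a rescaling common to all members. We call a family *accessible* if it is a uniform limit of attached families on a disk of its parameter.

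Accessibility is preserved by holomorphic reparametrization and by uniform limits. Near any given member, it is also preserved by continuation along a contour.

**Spiraling lemma.** *Suppose an accessible family with parameter $\zeta$ reaches a branch point with $\gamma_0=0$ and $d\gamma_0/d\zeta\neq0$ at $\zeta=0$. Then the line $\{(u_0,0,J_0(0),\kappa_0(0))\}$ is accessible on arbitrarily large disks in $u_0$.*

To see this, reparametrize so that $\gamma_0=\zeta$. Set $\zeta=w/2\pi in$, with $w$ in a fixed disk, and go around the branch point $n$ times. By (3.4), the data become

$$
\Big(u_0(\zeta)+w,\ \frac{w}{2\pi in},\ J_0(\zeta),\ \kappa_0(\zeta)\Big)\ \xrightarrow[n\to\infty]{}\ \big(u_0(0)+w,\ 0,\ J_0(0),\ \kappa_0(0)\big),
$$

uniformly in $w$. The data stay in one bounded set during all the turns, so a single circle $|v|=v_0$ serves for every $n$. Each of these families is accessible, and therefore so is their limit.

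### 3.4 Linear perturbations of Schwarzschild

We now check the derivative condition in the lemma. Let $\xi=r^2X$ and $T=r^2Z/f$. Linearizing (3.1) about Schwarzschild, where $f=1-r_s/r$ and $j=1-3f$, gives

$$
D\xi=-jT,\qquad fj\,DT+2(j^2+f)T=-\Delta\,\xi,\qquad\Delta=\frac{r^2}6-4f .\tag{3.6}
$$

A perturbation with $\xi\equiv T\equiv0$ is tangent to the Schwarzschild family, and we call it trivial. We call a perturbation regular at a branch point if $\delta\gamma_0=0$ there.

Regularity at the horizon makes $\xi$ and $T$ holomorphic there. Regularity at the singularity makes $r$ holomorphic in $1/W$ with a simple zero. In that case

$$
T=\frac{r^5(1/r)_{WW}}{r_W^2}-3r^3r_W=O(r^4).
$$

**Exterior bound.** *If $\lambda\geq2$, no nontrivial perturbation both decays at infinity and is regular at the horizon.*

Eliminating $\xi$ from (3.6) gives

$$
fD^2T+\Big(3-10f+\frac{4fj}{\Delta}\Big)DT=\mathcal C\,T,\qquad \mathcal C=\Delta+14-24f-\frac{8(j^2+f)}{\Delta}.
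$$

Here $\Delta=\lambda(1-f)^{-2}-4f$ with $0\le f<1$. The Taylor series of $(1-f)^{-2}$ gives

$$
\Delta\ge2+6f^2+8f^3\ge2(j^2+f)>0,
$$

and its tangent at $f=\frac12$ gives $\Delta\geq28f-8$. Hence $\mathcal C\ge2+4f>0$.

The equation is real, so we may take $T$ real. It cannot have a positive maximum at $r>r_s$. Nor can it have one at $r=r_s$, where $3DT=\mathcal CT$. The same applies to $-T$, so $T\equiv0$, and then $\xi\equiv0$. The bound is consistent with the known zero mode at $m_2r_s\approx0.876$ [13].

**Interior bound.** *Let $\lambda\neq0$ be complex, and continue along $0<p<1$, where $p=r/r_s$. A nontrivial perturbation can be regular at both ends only if $\lambda$ is real and $\lambda>8$.*

Eliminating $T$ from (3.6) gives

$$
D^2\xi-\Big[5+\frac{2p}{(1-p)(3-2p)}\Big]D\xi+\Big[4+\frac{\lambda p^3}{1-p}\Big]\xi=0 .
$$

The exponents at $p=0$ are $1$ and $4$. The first gives $T\sim p^2$ and is excluded by regularity. Thus $\xi=p^4\hat\xi$, with $\hat\xi$ holomorphic on $[0,1]$.

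We multiply the equation for $\hat\xi$ by $\Pi\,\hat\xi^*/p$, where $\Pi=p^3(1-p)^2/(3-2p)^2$, and integrate. The boundary terms vanish, leaving

$$
\int_0^1\Pi\,|D\hat\xi|^2\frac{dp}{p}+\int_0^1\frac{8-\lambda p^2(3-2p)}{(1-p)(3-2p)}\,\Pi\,|\hat\xi|^2dp=0 .
$$

Since $0<p^2(3-2p)<1$ on the interval, $\lambda$ must be real and greater than $8$.

## 4 Powerballs as cores of black holes of any mass

### 4.1 Descent to the spin-2 scale

Our first goal is to show that $\mathcal H_2$ is accessible, whatever the mass. Let $\lambda_0=r_s^2/6$ refer to the given exterior.

**Step 1: $\mathcal S_{\lambda_0}$ is accessible.** Continue the family with parameter $Q$ around the horizon on a small semicircle and on to the singularity. If $\partial_Q\gamma_0\ne0$ there, the spiraling lemma gives the claim.

Otherwise, $\partial_Q\gamma_0\neq0$ at the horizon. Indeed, if it vanished at both points, the two bounds of Sec. 3.4 would require both $\lambda_0<2$ and $\lambda_0>8$. The lemma then makes $\mathcal H_{\lambda_0}$ accessible.

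By (3.5), the variations $\partial_Q$, $\partial_{r_s}$ and the tangent to $\mathcal H_{\lambda_0}$ are independent, so they span the three-dimensional space of perturbations modulo gauge. The coordinate $\gamma_0$ at the singularity is stationary along the first two, so it is not stationary along the third. The lemma now applies to $\mathcal H_{\lambda_0}$ at the singularity and gives the claim.

**Step 2: from $\mathcal S_\lambda$ to a horizon.** Let $\lambda\ne0$. The member $u_0=0$ of $\mathcal S_\lambda$ has $r\equiv0$ and $G=\frac16(W-2)^2(W+4)-18\lambda$. The zeros of $G$ lie at $W=3\hat\lambda-4$, where

$$
F(\hat\lambda)=\lambda,\qquad F(\hat\lambda)\equiv\hat\lambda\big(1-\hat\lambda/2\big)^2.\tag{4.1}
$$

We claim that if $\mathcal S_\lambda$ is accessible, then so is $\mathcal H_{\hat\lambda}$ for every simple root $\hat\lambda$ of (4.1).

The tangent to $\mathcal S_\lambda$ at $u_0=0$ is the solution $\varphi$ of

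$$
(G\varphi_W)_W=\tfrac16(2-W)\varphi
$$

that behaves as $1/W$ at infinity, without a logarithm. By the lemma, we need only find a path along which $\varphi$ acquires a logarithm at the chosen zero of $G$.

Suppose there is none. Then every branch of $\varphi$ is a multiple of the one solution that is regular at that zero, so $\varphi$ spans a line invariant under monodromy. The monodromy group is generated by loops around infinity and around the simple zeros. These act unipotently, because the two exponents at each such point are the same integer. Hence $\varphi$ is single-valued.

If all zeros are simple, $\varphi$ is entire and vanishes at infinity, which is impossible. The only other case is a double zero at $W=-2$. Its exponents $2\nu_\pm$ are not integers, so this is impossible too.

**Step 3: from $\mathcal H_\lambda$ to the singularity.** Let $\lambda\neq0$ lie outside the real interval $(8,\infty)$. By (3.5), the tangent to $\mathcal H_\lambda$ at its Schwarzschild member is nontrivial. By the interior bound, it is not regular at the singularity. Thus, if $\mathcal H_\lambda$ is accessible, so is $\mathcal S_\lambda$.

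**Step 4: iteration.** The critical values of $F$ are $0$ and $8/27$. If $\lambda_0\le8/27$, we first apply Steps 2 and 3 with the simple root of (4.1) in $(2,\frac83]$. In all cases, $\mathcal S_\lambda$ is then accessible for some real $\lambda>8/27$.

Such a $\lambda$ has a nonreal preimage $\lambda_*$ under $F$. All iterated preimages of $\lambda_*$ are nonreal and are simple roots. Steps 2 and 3 therefore make $\mathcal H_{\hat\lambda}$ accessible for every iterated preimage $\hat\lambda$.

These preimages accumulate at $2$. To see this, note that the iterates satisfy $F^n(\lambda)=\lambda-n\lambda^2+\dots$, so they do not form a normal family near $0$. Since $F(2)=0$, they are not normal near $2$ either. By Montel's theorem, they omit at most one finite value on any neighborhood of $2$, so they attain one of the three preimages of $\lambda_*$ there. Passing to the limit, we conclude that $\mathcal H_2$ is accessible.

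Geometrically, each cycle trades a Schwarzschild interior for another one, by way of a conformal region. For a macroscopic black hole, (4.1) shows that the first new radius has modulus close to $(12L^2r_s)^{1/3}$. This is the scale at which the original curvature reaches $L^{-2}$.

### 4.2 A critical interior

We next show that a real member of $\mathcal H_2$ flows into $\mathcal P$. Put $H=-h$ and place the horizon at $x=0$, with

$$
H'(0)=1,\qquad W(0)=2,\qquad r(0)=\rho\geq0 .
$$

Let $(0,x_*)$ be the maximal interval on which the solution exists with $H>0$. There, $H''=\frac12r^2-W$, the function $W$ is convex, and the constraint reads

$$
H'W'+\tfrac12W^2-2+E=0,\qquad E\equiv3Hr'^2+\tfrac12(2-W)r^2+\tfrac18r^4 .\tag{4.2}
$$

In particular $W'(0)=-\rho^4/8$. Equations (2.3) also give

$$
E'=-3H'r'^2-\tfrac12W'r^2 .\tag{4.3}
$$

For $\rho>0$, the functions $r$ and $r'$ never vanish together, so $E>0$ wherever $W\le2$.

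Let $\mathcal B$ be the set of $\rho>0$ for which $W$ reaches $-2$ before $x_*$. By (4.2), $H'W'<0$ wherever $W\le-2$. For $\rho\in\mathcal B$, it follows that $W'<0$ throughout and that $W$ crosses $-2$ at a point where $H'>0$. The set $\mathcal B$ is therefore open. It contains the Schwarzschild value $\rho=\sqrt{12}$.

Suppose that a solution has $W>-2$ until it ends at a second regular horizon. By Sec. 3.2, nearby solutions keep $W>-2$ until they are close to that horizon, and from then on have $H'<0$ until $H$ vanishes. None of them belongs to $\mathcal B$. This applies to $\rho=0$, for which $W\equiv2$ and $H=x-x^2$. Hence

$$
\rho_*\equiv\inf\mathcal B>0 .
$$

The solution with $\rho=\rho_*$ is not in $\mathcal B$ but is a limit of solutions in $\mathcal B$. It therefore has $-2<W\leq2$ and $W'\le0$, and it does not end at a regular horizon. Since $W''=3r'^2$, it also has $\int r'^2dx\le\rho_*^4/24$.

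**The critical solution has $x_*=\infty$.** Suppose $x_*$ is finite. Then $r$, $W$, $W'$, $H$, $H'$, $H''$ and $Hr'$ all have finite limits at $x_*$. Maximality requires $H(x_*)=0$, and square integrability of $r'$ then forces $Hr'\to0$.

If $H'(x_*)<0$, then $r'$ is bounded and $x_*$ is a regular horizon, which we have excluded. So $H'(x_*)=0$ and $H=O((x_*-x)^2)$.

If $r(x_*)\ne0$, then $(Hr')'$ has a nonzero limit. This makes $|r'|$ grow at least as $1/(x_*-x)$, contradicting square integrability. So $r(x_*)=0$.

Next, $(HW')'=-U$ and $HW'=O((x_*-x)^2)$ give $U(x_*)=0$. Since $W(x_*)<2$, this means $W(x_*)=-2$ and $H''(x_*)=2$. Thus $H'<0$ just before $x_*$, where (4.3) shows that the positive function $E$ is nondecreasing. But (4.2) gives $E\to0$, a contradiction.

**The critical solution tends to $\mathcal P$.** The function $W$ is convex and decreases to a limit $W_\infty\in[-2,2)$. Consequently,

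$$
x|W'|\le4,\qquad xW'\to0,\qquad 3\int_0^\infty xr'^2dx=2-W_\infty .\tag{4.4}
$$

Let $\bar r=\max_{[0,x]}|r|$. Then $|H'|\le1+x(2+\bar r^2/2)$, and (4.2) gives $\bar r^4/8\le C+2\bar r^2$. Hence $r$ is bounded. It follows that $H=O(x^2)$ and $H'W'\to0$.

By (4.4) and the Cauchy-Schwarz inequality, $\int_\ell^{2\ell}|r'|dx\to0$ as $\ell\to\infty$. We integrate the equation

$$
(Hr')'=-\tfrac16\big(2-W+\tfrac12r^2\big)r
$$

against $\ell^{-1}\beta(x/\ell)$, where $\beta$ is a smooth bump of unit integral supported in $(1,2)$. After an integration by parts, the left side tends to zero. Therefore $(2-W_\infty+\frac12r^2)r\to0$, which means $r\to0$.

Now $H''\to-W_\infty$, and $H>0$ requires $W_\infty\le0$. Equation (4.2) gives $3Hr'^2\to2-\frac12W_\infty^2$. This limit must vanish, because $H=O(x^2)$ and the integral in (4.4) converges.

Thus $W_\infty=-2$, $H\sim x^2$ and $H'\sim2x$. It follows that $y\to-\frac14$ and $A\to0$, as claimed.

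### 4.3 The core

We use two standard theorems on holomorphic vector fields [14, Secs. 5 and 7].

- **Hadamard-Perron.** At a zero whose eigenvalues have nonzero real parts, the local stable and unstable manifolds are invariant complex submanifolds.
- **Poincaré-Dulac.** If the convex hull of the eigenvalues excludes $0$, a holomorphic change of coordinates removes all nonresonant nonlinear terms.

By the first theorem, the stable manifold of $\mathcal P$ is a hypersurface $\chi=0$. Continue $\mathcal H_2$ along the critical solution to a point near $\mathcal P$. This gives a holomorphic function $\chi(\rho)$ that vanishes at $\rho_*$. It does not vanish identically, because solutions in $\mathcal B$ have $W$ decreasing below $-2$ and cannot tend to $\mathcal P$.

Since $\mathcal H_2$ is a uniform limit of attached families, Hurwitz's theorem gives members of those families on which $\chi=0$ exactly. These are continuations of exteriors of mass $M$ that flow into $\mathcal P$.

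On the stable manifold, the second theorem gives coordinates in which

$$
\dot z_\pm=\nu_\pm z_\pm,\qquad\dot z_0=-z_0+c\,z_+^2z_-^2,
$$

with $r=z_++z_-+O(|z|^2)$ and $A=\nu_+z_++\nu_-z_-+O(|z|^2)$. The $z_0$ axis is the invariant curve $r=A=0$, $W=-2$.

The critical solution is real and has $r\not\equiv0$, so for it $z_-=z_+^*\neq0$. Both $z_+$ and $z_-$ are then nonzero for the nearby attached solutions.

Finally, let $s\to\infty$ along a ray of argument $\mp\phi$, with $\phi>0$ small. All three coordinates decay, and $z_\pm$ dominates. Hence $r/z_\pm\to1$, $A/r\to\nu_\pm$ and $y\to-\frac14$. Substituting in $g_{tt}=-r^2e^s$ and $g_{rr}=r^2y/A^2$, and using (2.5), we obtain property 2. This proves Result A.

## 5 The Euclidean end

Solutions that narrowly miss the stable manifold leave $\mathcal P$ along its unstable manifold. This is the solution with $r\equiv0$ and $G=\frac16(W+2)^2(W-4)$, which has a regular horizon at $W=4$. We shall spiral around that horizon to reach a second exterior.

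**Passage near $\mathcal P$.** We follow the standard method for orbits passing a saddle [15]. Choose coordinates $(\chi,z)$ that straighten both invariant manifolds and linearize the flow on the unstable one:

$$
\dot\chi=\chi\big(\tfrac12+O(|z|)\big),\qquad\dot z=\big(\mathrm{diag}(\nu_+,\nu_-,-1)+O(|\chi|+|z|)\big)z .
$$

Reparametrize $\mathcal H_2$ near $\rho_*$ by $\chi(\rho)=\chi_1e^{-\tau/2}$, taking a root if the zero of $\chi$ is multiple. Here $\chi_1\neq0$ is small and fixed, $\mathrm{Re}\,\tau$ is large and $\mathrm{Im}\,\tau$ is bounded.

We shift $s$ to start at $0$ and flow along the segment from $0$ to $\tau$. On this segment,

$$
|z|\le|z(0)|e^{-|s|/5},\qquad\chi=\chi_1e^{(s-\tau)/2}\exp\int_0^sO(|z|)\,ds .
$$

The orbit therefore stays near $\mathcal P$. By dominated convergence, as $\mathrm{Re}\,\tau\to\infty$ its endpoint tends to a point of the unstable manifold that does not depend on $\mathrm{Im}\,\tau$.

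By (2.4), the vector $\mathbf r=(r,A)$ obeys $\dot{\mathbf r}=(\mathsf M+\delta\mathsf M)\mathbf r$, where the constant matrix $\mathsf M$ has eigenvalues $\nu_\pm$ and

$$
|\delta\mathsf M|\le C\big(e^{-|s|/5}+e^{-|\tau-s|/5}\big).
$$

The matrix $e^{s/4}e^{\mathsf Ms}$ and its inverse are bounded on the segment. Variation of constants and dominated convergence, applied to each half of the segment, give

$$
\mathbf r(\tau)=\mathsf P\,e^{\mathsf M\tau}\mathbf r_\infty+o(e^{-\mathrm{Re}\,\tau/4}).
$$

The matrix $\mathsf P$ is invertible. The vector $\mathbf r_\infty$ is the limit of $e^{-\mathsf Ms}\mathbf r$ on the critical solution, and both of its eigencomponents are nonzero.

Now continue to the horizon at $W=4$. The datum $\gamma_0$ vanishes when $\mathbf r=0$. Its linear part in $\mathbf r$ is nonzero, since the linear equation for $r$ has a logarithmic solution there. Also, $h$ has been multiplied by $e^\tau$ during the passage. The horizon data therefore satisfy

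$$
u_0\to0,\qquad J_0\to4,\qquad\kappa_0^2=e^\tau\big(c_0+o(1)\big),\qquad\gamma_0=\psi(\tau)+o(e^{-\mathrm{Re}\,\tau/4}),\tag{5.1}
$$

where $c_0\ne0$ and $\psi(\tau)=d_+e^{\nu_+\tau}+d_-e^{\nu_-\tau}\not\equiv0$.

**Matching to an exterior.** By (3.5), Schwarzschild with $\tilde r_s=4$ has horizon data $(4,0,4)$ and $\lambda=\frac83$. The exterior bound applies, so $\partial_Q\gamma_0\ne0$. In addition, $\partial_{\tilde r_s}(\gamma_0,J_0)=(0,4)$.

The two-parameter family of exteriors near this solution is thus a holomorphic graph

$$
u_0=\Theta(\gamma_0,J_0),\qquad\Theta(0,4)=4 .
$$

On this graph, $N^2=\lim r^2h$ equals $\kappa_0^2$ times a holomorphic function whose value at the base point is $16$. By (3.4), our solution joins such an exterior after $n$ turns precisely when

$$
\mathcal R(\tau)\equiv\frac{\Theta(\gamma_0,J_0)-u_0}{2\pi i\gamma_0}=n .\tag{5.2}
$$

**Fixing the signature.** The attached families that approximate $\mathcal H_2$ were rescaled by constants. We pass to a subsequence along which the phases of these constants converge.

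By (5.1), we can then choose $\mathrm{Im}\,\tau$ so that the limiting phase of $N^2$, with $t$ normalized at the first infinity, is $\pi$. After adding $2\pi$ to $\mathrm{Im}\,\tau$ if necessary, the two terms in $\psi$ have different moduli. As $\mathrm{Re}\,\tau$ varies, $e^{\mathrm{Re}\,\tau/4}\psi$ then traces an ellipse around the origin. Hence there is a point $\tau_1$ on this line at which $\psi$ is nonzero and purely imaginary.

For integers $l\to\infty$, Eq. (5.1) gives

$$
e^{-\pi l/2\nu}\,\mathcal R\Big(\tau_1+\frac{2\pi l}{\nu}+\zeta\Big)\longrightarrow\frac{2}{\pi i\,\psi(\tau_1+\zeta)},
$$

uniformly for small $\zeta$. The limit is nonconstant, and it is real at $\zeta=0$.

Let $n_l$ be the integer nearest to $2e^{\pi l/2\nu}/(\pi i\psi(\tau_1))$. By Hurwitz's theorem, (5.2) with $n=n_l$ has a solution $\zeta_l\to0$. Along this sequence, the time spent near $\mathcal P$ diverges, $\tilde r_s\to4$, and the phase of $N^2$ tends to $\pi$.

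Now fix a large $l$. The zero of $\mathcal R-n_l$ is isolated, so by Hurwitz's theorem it persists in the attached families that are close enough to $\mathcal H_2$. This proves Result B.

## 6 Action integral

The action of the two-ended solutions can be found without knowing the winding numbers. On shell, only the Weyl term contributes in the bulk. Equations (2.3) make it a total derivative:

$$
(q-2)^2=\Sigma',\qquad\Sigma=2h'(W-2)+6hrr'-4hW' .
$$

For Schwarzschild in the form $r=1/x$, one finds $\Sigma=-r_s+12r_s^2x^3$. The Yukawa terms vanish at infinity, so $\Sigma\to-r_s$ at the first end.

We fix the sign of $N$ by requiring $dx\simeq N\,dr/r^2$ at the second end. After rescaling, the same calculation gives $\Sigma\to N\tilde r_s$ there. With $\tilde M=\tilde r_s/2G_{\rm N}$, the bulk action for a time interval $\Delta t$ is exactly

$$
S_{\rm bulk}=-\frac{\Delta t}{4G_{\rm N}}\int(q-2)^2dx=-\tfrac12\big(M+N\tilde M\big)\Delta t .\tag{6.1}
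$$

The Gibbons-Hawking-York terms at the two infinities, with flat-space subtraction [16], add the same amount again. The total is $-(M+N\tilde M)\Delta t$.

Reference [10] includes no terms at infinity. Its leading result is $-\frac12(1+i\eta e^{\pm\eta\pi\sqrt{15}/2})M\Delta t$ with $\eta=\pm1$, followed by corrections that depend on the interface coupling. This leading term has the form (6.1), with $\tilde M=M$ and $N$ imaginary. For smooth solutions, (6.1) receives no corrections. Both signs of $\mathrm{Im}\,N$ occur, since the complex conjugate of a solution is again a solution.

## 7 Physical interpretation

### 7.1 A first law between the two ends

The quantities $M$, $\tilde M$ and $N$ cannot be varied independently. For any linearized solution of (2.3), define

$$
\mathcal K=h'\,\delta W-W'\,\delta h-2h\,\delta W'+6hr'\,\delta r .
$$

The first two equations in (2.3) give $\mathcal K'=\delta(U-h'W'-3hr'^2)$, which vanishes by the constraint. This is a reduced form of the identity behind the usual first law [17].

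Shifts and rescalings of $x$ give $\mathcal K=0$. For Schwarzschild with $r=1/x$, a change of mass gives $\mathcal K=-\delta r_s$. At the second end, the same calculation gives $\mathcal K=N\delta\tilde r_s$. Along any differentiable family of two-ended solutions of (2.3), with exteriors as in Sec. 3.1, we thus have

$$
dM+N\,d\tilde M=0 .\tag{7.1}
$$

If the two masses are equal along such a family and $M$ varies, then $N=-1$ and both ends are Lorentzian. The equal-mass Lorentzian-Euclidean geometries of [10] therefore cannot be realized as a smooth family in this sector.

More generally, (7.1) forbids $\tilde M$ from being exactly real and $N$ exactly imaginary along a family in which the real mass $M$ varies. In this sense, the tolerance $\varepsilon$ at the Euclidean end of Result B cannot be removed.

### 7.2 Allowability

The Kontsevich-Segal criterion [12, 18] requires $\sum_\mu|\arg g_{\mu\mu}|<\pi$ for a diagonal metric. Our contours do not satisfy it. The component $g_{tt}$ crosses the negative real axis as they circle a horizon, and $\arg r^2$ takes every value on the spiral of Result A.

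The glued geometry of [10] also violates the criterion, and its authors question whether it is the right test in a conformal core. Our results show that smooth solutions of the full theory exist. They do not decide whether these solutions contribute to a gravitational path integral.

## 8 Conclusions

We have shown that powerballs occur as cores of exact, asymptotically flat vacuum solutions of quadratic gravity. This holds for every positive mass and every value of the $R^2$ coupling, with the Einstein-Hilbert term retained everywhere and no interface. The exterior can be made arbitrarily close to Schwarzschild, down to any prescribed distance from the would-be horizon. There are also nonsingular solutions that continue through the powerball region to an almost Euclidean exterior, and their action is given exactly by (6.1).

The full theory revises the original proposal in two ways. The powerball occupies only the region $|r|\ll L$, and it is reached through a sequence of Schwarzschild and conformal regions governed by the cubic map (4.1). The Euclidean end that we construct has the universal radius $4L=\sqrt{8/3}/m_2$, and the first law (7.1) rules out families with equal masses at a Lorentzian and a Euclidean end.

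Several questions remain open. Our construction uses large winding numbers that we have not estimated, and it does not classify all solutions with powerball cores. It would be useful to know whether short contours exist, and whether isolated solutions have a macroscopic Euclidean end. Stability, rotation and the running of the couplings also remain to be studied.
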